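\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Main Result}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}

\title{Local Exploration of Dynamic Graphs:\\ Optimality of Random Walks and the Gain from Seeing Further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every sequence of connected $n$-vertex graphs, the lazy Metropolis walk has hitting time $O(n^2)$ and cover time $O(n^2\log n)$. We prove that no local exploration algorithm does better, whatever memory, randomness and knowledge of the past it has. The reason is that there is a random sequence of cycles on which every local algorithm, observed at a coarse scale, is exactly a simple random walk.

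We then determine, up to logarithmic factors, what is gained by seeing further. For a walker that crosses one edge per round, knows the earlier graphs, and sees the current graph up to distance $r$, the optimal worst-case hitting time is $\widetilde\Theta(n+n^2/r^2)$. The same holds for the cover time when the degrees are bounded. Thus a view of radius about $\sqrt n$ is necessary and sufficient for near-linear exploration, and no knowledge of the future is needed. Finally, we show that a scheduler that sees the whole current graph can disseminate $n$ tokens by forwarding in $\widetilde O(n)$ rounds, improving on the known $\widetilde O(n^{3/2})$.
\end{abstract}

\section{Introduction}

\textbf{Problem and Motivation.}
A walker moves in a network whose $n$ vertices stay fixed while its edges are replaced in every round. It has to find a given vertex, or to visit all of them. Every graph is connected, and the sequence is chosen in advance by an adversary who knows the walker's algorithm but not its coin flips. Avin, Kouck\'y and Lotker~\cite{AKL} proposed random walks for this task, and showed that suitable walks take polynomial time. Sauerwald and Zanetti~\cite{SZ} proved that the lazy random walk on regular graphs has mixing and hitting times $O(n^2)$. Shimizu and Shiraga~\cite{SS} showed that the lazy Metropolis walk has hitting time $O(n^2)$ and cover time $O(n^2\log n)$ with no assumption on the degrees.

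A random walk needs quadratic time already on a static cycle, but this says little about the task itself. Depth-first search covers any static graph in fewer than $2n$ steps, and one bit of momentum makes a walk on the cycle mix in linear time~\cite{DHN}. On dynamic graphs of bounded degree, a walker that knows the future can visit all vertices in $O(n^{3/2}\sqrt{\log n})$ rounds~\cite{BGMRS}. So is the quadratic time a weakness of random walks, or is it the true cost of exploring a changing network? If it is the true cost, what more must the walker know in order to avoid it? We answer both questions.

\medskip
\textbf{Our Results.}
We call an algorithm \emph{$r$-local} if it sees the current graph only up to distance $r$ from the walker. It may use vertex names, unlimited memory and computation, and complete knowledge of all earlier graphs. Random walks, Metropolis walks, lifted chains, rotor-routers and depth-first search are all $1$-local. Section~\ref{sec:notation} gives the formal definition.

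\begin{maintheorem}[see Theorem~\ref{thm:lower}]\label{main:lower}
Let $1\le r\le n/64$. There is a distribution over sequences of $n$-vertex cycles on which every $r$-local algorithm needs, in expectation,
\begin{enumerate}\itemsep0pt
\item $\Omega(n^2/r^2)$ rounds to hit a specified vertex,
\item $\Omega(n^2\log n/r^2)$ rounds to visit all vertices.
\end{enumerate}
Hence, for constant $r$, the optimal worst-case hitting and cover times on sequences of connected graphs are $\Theta(n^2)$ and $\Theta(n^2\log n)$. The lazy Metropolis walk attains both.
\end{maintheorem}

The hard instances are $2$-regular, so the hitting time bound of~\cite{SZ} is optimal among all local algorithms. The same is true of their mixing time bound.

\begin{remark}
The lower bounds hold even if the walker may jump to any vertex that it sees. This has a consequence for slowly changing graphs. Suppose that each cycle is kept for $\tau\le n/64$ rounds, and that a $1$-local walker learns about the current cycle only from its own views. Its $\tau$ steps amount to one $\tau$-local jump, so it needs $\Omega(n^2\log n/\tau)$ rounds to visit all vertices.
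\end{remark}

\begin{remark}
The probability of hitting the specified vertex early has a Gaussian tail. By a union bound, $k\ge2$ walkers that start together and share their entire past still need $\Omega(n^2/(r^2\log k))$ rounds. Moreover, in any $r$-local load balancing scheme in which no vertex sends more than it has, a randomly chosen unit of load follows an $r$-local algorithm. Every such scheme therefore needs $\Omega(n^2/r^2)$ rounds.
\end{remark}

The factor $r^2$ in Main Result~\ref{main:lower} is what a random walk would gain from jumps of length $r$. Our next result shows that essentially the same gain comes from \emph{seeing} to distance $r$, while still crossing only one edge per round.

\begin{maintheorem}[see Theorem~\ref{thm:hit}]
For every $1\le r\le n$ there is an $r$-local algorithm with hitting time $O(n\log n+n^2\log^5 n/r^2)$ on every sequence of connected graphs.
\end{maintheorem}

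For the cover time some restriction on the degrees is unavoidable: there are sequences of stars that take $\Omega(n^2)$ rounds to explore even when the future is known~\cite{EHK}.

\begin{maintheorem}[see Theorem~\ref{thm:cover}]
Suppose that every graph in the sequence is connected and that each vertex $v$ always has degree at most a known number $d(v)$. Let $m=\sum_v d(v)$. For every $1\le r\le n$ there is an $r$-local algorithm with cover time $O(m\log^4 n+m^2\log^7 n/r^2)$.
\end{maintheorem}

We have $m=O(n)$ if the graphs have bounded degree, or if they are all subgraphs of one known planar graph. Since the static cycle already requires $\Omega(n)$ rounds, the first three results together give
\[
\widetilde\Theta\bigl(n+n^2/r^2\bigr)
\]
as the optimal hitting time on all connected sequences, and as the optimal cover time on those of bounded degree. This holds for every $1\le r\le n$. The exact logarithmic factors for growing $r$ remain open.

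\begin{remark}
Our algorithms use the past only through certain probabilities attached to the vertices near the walker. The vertices can maintain these themselves with $O(r)$ exchanges of messages between neighbours per round. We count rounds only, and do not bound computation or message sizes.
\end{remark}

The upper bounds rest on a simple observation. If every vertex of a path passes some mass to the next one, then in a single round mass disappears at one end and appears at the other. This also applies to token dissemination~\cite{KLO}, where every vertex has to receive every token and an edge carries one token per round in each direction.

\begin{maintheorem}[see Theorem~\ref{thm:gossip}]
A randomised central scheduler that sees the current graph, but not the future ones, can disseminate $k\le n$ tokens by forwarding in $O(n\log^4 n)$ rounds with high probability, on every sequence of connected graphs.
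\end{maintheorem}

This is optimal up to the logarithmic factor. For $k=n$, the bound of Augustine et al.~\cite{AALPR} in this model is $\widetilde O(n^{3/2})$. Dutta et al.~\cite{DPRSV} obtained a near-linear bound for a scheduler that knows the future.

\medskip
\textbf{Further Related Work.}
Quadratic lower bounds were known for restricted classes of algorithms. They include time-homogeneous Markov chains on the vertices of a static path~\cite{IKY} and pairwise load balancing in dynamic networks~\cite{DFGN}. An adversary who sees the walker's position can keep it from its target for ever, so exploration against such an adversary needs extra assumptions, such as interval connectivity~\cite{Sudo}. The offline problem, in which the whole sequence is known, is called temporal exploration; see~\cite{EHK,BGMRS} and the references there.

Several of our tools are borrowed. The correlation inequality in Section~\ref{sec:lower} is a discrete version of Liggett's inequality for the exclusion process~\cite[Chapter VIII]{Liggett}. The clustering in Section~\ref{sec:hit} is due to Miller, Peng and Xu~\cite{MPX}. Comparing a locally minimised potential with a global flow follows Awerbuch and Leighton~\cite{AL}. We pass from return probabilities to hitting probabilities as in~\cite{SZ}, and return probabilities of order $1/t$ play a similar role in the hunter and rabbit game~\cite{ARSSV}. Doubling a random set of fully informed vertices, as in Section~\ref{sec:gossip}, is the plan of the offline algorithm in~\cite{DPRSV}.

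\section{Notation and preliminaries}\label{sec:notation}

Let $\calG=\{G^{(t)}\}_{t\ge1}$ be a sequence of connected undirected graphs on $V=\{1,\dots,n\}$. The walker starts at $X_0$. In round $t$ it moves from $X_{t-1}$ to a vertex $X_t$ that is equal or adjacent to $X_{t-1}$ in $G^{(t)}$.

The \emph{$r$-view} of a vertex $v$ is the subgraph induced by the vertices within distance $r$ of $v$, together with their names and degrees. An algorithm is \emph{$r$-local} if $X_t$ is a function of
\begin{itemize}\itemsep0pt
\item the start $X_0$ and a random seed $\omega$, which is independent of $\calG$,
\item the earlier graphs $G^{(1)},\dots,G^{(t-1)}$,
\item the $r$-view of $X_{t-1}$ in $G^{(t)}$.
\end{itemize}
The first two items determine the whole history, including anything stored by the walker or written on the vertices. A \emph{jumping} $r$-local algorithm may choose any vertex of the view as $X_t$. Our lower bounds allow jumps, and our upper bounds do not use them.

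The \emph{hitting time} of an algorithm on $\calG$ is the maximum, over $s,z\in V$, of the expected time to reach $z$ from $s$. The algorithm is told the name of $z$. The \emph{cover time} is the maximum, over $s$, of the expected time to visit all vertices from $s$.

The lazy Metropolis walk moves from $u$ to each neighbour $v$ with probability $1/(2\max\{\deg u,\deg v\})$, and otherwise stays at $u$. It is $1$-local.

\begin{theorem}[Shimizu and Shiraga~\cite{SS}]\label{thm:SS}
On every sequence of connected $n$-vertex graphs, the lazy Metropolis walk has hitting time $O(n^2)$ and cover time $O(n^2\log n)$.
\end{theorem}

All implied constants are absolute, and $\widetilde O$ and $\widetilde\Theta$ hide powers of $\log n$. We assume throughout that $n$ is sufficiently large. We write $\KL$ for relative entropy with natural logarithms.

\section{Lower bounds for all local algorithms}\label{sec:lower}

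Suppose first that $n=4rL$ for an integer $L\ge8$. At each time $t\ge0$ we partition $V$ into $L$ \emph{blocks} of size $4r$. The blocks are indexed by the elements of $\Z_{2L}$ that have the same parity as $t$, and $h_t(v)$ denotes the index of the block of $v$. The partition at time $0$ is fixed arbitrarily. Round $t$ is generated as follows.
\begin{enumerate}\itemsep0pt
\item Write each block of time $t-1$ as a list, in an independent and uniformly random order.
\item Concatenate the lists in the cyclic order of their indices. The resulting cycle is $G^{(t)}$.
\item For the list with index $j$, set $h_t=j-1$ on its first half and $h_t=j+1$ on its second half.
\end{enumerate}
Each new block thus consists of two halves that are adjacent in $G^{(t)}$. The construction does not depend on the algorithm.

A walker near the middle of its list can choose between the two halves, but cannot tell which of them is the first. A walker near an end may be able to tell, but it is too far from the other half to reach it. This dichotomy gives the following lemma. Fix a jumping $r$-local algorithm and put $S_t=h_t(X_t)$.

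\begin{lemma}\label{lem:srw}
Condition on $\omega$, on all lists of rounds $1,\dots,t-1$, and on all lists of round $t$ except the one containing $X_{t-1}$. Then $S_t-S_{t-1}$ is uniform on $\{-1,+1\}$. In particular, $(S_t)$ is a simple random walk on $\Z_{2L}$.
\end{lemma}

The bounds on hitting and mixing follow directly. For the cover time we need a vertex that stays out of the walker's block for order $L^2\log n$ rounds. Fix a time $T$ and write $S=(S_0,\dots,S_T)$. Let $Y$ be an independent simple random walk on $\Z_{2L}$, started at a uniformly random even index, and define
\[
\sigma(S)=\Pr\bigl[\,Y_t\ne S_t\text{ for all }0\le t\le T\;\big|\;S\,\bigr].
\]
The next lemma shows that the $n$ vertices do essentially as well as $n$ independent copies of $Y$. The one after it shows that $\sigma(S)$ is typically at least $e^{-O(1+T/L^2)}$.

\begin{lemma}\label{lem:survive}
Conditional on $S$, the probability that the walker has visited every vertex by time $T$ is at most $1/(n\sigma(S))$.
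\end{lemma}

\begin{lemma}\label{lem:entropy}
$\E[\ln(1/\sigma(S))]\le 1+10T/L^2$.
\end{lemma}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. For $1\le r\le n/64$ there are a random sequence $\calG$ of $n$-vertex cycles and vertices $s,z$ such that every jumping $r$-local algorithm started at $s$ satisfies:
\begin{enumerate}\itemsep0pt
\item the probability of visiting $z$ by time $T$ is at most $4\exp(-cn^2/(r^2T))$;
\item for $T\le cn^2/r^2$, the law of $X_T$ given $\calG$ has expected total variation distance at least $1/2$ from the uniform distribution;
\item the probability of visiting all vertices by time $cn^2\ln n/r^2$ is at most $1/2$.
\end{enumerate}
\end{theorem}

By averaging, every algorithm has a fixed sequence of cycles with hitting time $\Omega(n^2/r^2)$, and one with cover time $\Omega(n^2\log n/r^2)$. Together with Theorem~\ref{thm:SS}, this gives Main Result~\ref{main:lower}. The proofs are in Appendix~\ref{app:lower}.

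\section{Bounds on hitting times based on the radius of view}\label{sec:hit}

If $r<36\ln n$, Theorem~\ref{thm:SS} already gives the bounds of this section and the next. We therefore assume $r\ge36\ln n$ and set
\[
\ell=\Bigl\lfloor\frac{r}{36\ln n}\Bigr\rfloor,\qquad q=\lceil10\log_2 n\rceil .
\]
The walker keeps track of its own probability distribution. In each round it splits the graph into small clusters, and moves so as to minimise the $\ell_q$-norm of this distribution inside its cluster. The clusters come from the following lemma. The cut-off function $\chi$ is used only in the analysis.

\begin{lemma}\label{lem:cluster}
For every connected graph on $V$ there are a random partition into clusters and a random function $\chi\colon V\to[0,1]$ such that:
\begin{enumerate}\itemsep0pt
\item the cluster of $v$ lies in the $r$-view of $v$, and is determined by that view and by i.i.d.\ random numbers attached to the vertices;
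\item $\chi(v)=0$ if $v$ has a neighbour in another cluster;
\item $\E[\chi(v)]=1/2$ for all $v$, and $|\chi(u)-\chi(v)|\le3/\ell$ for adjacent $u,v$.
\end{enumerate}
\end{lemma}

To show that the best move within the clusters makes progress, we exhibit one good move. It removes a small fraction of the mass from every heavy vertex by shifting mass towards light vertices, and $\chi$ damps it near the boundaries of the clusters. The walker need not be able to find this particular move. For a power of two $K$ with $1\le K\le n^2$, put
\[
\theta=\frac1{8K},\qquad \eta=\min\Bigl\{1,\frac{\theta\ell^2}{640q^2}\Bigr\}.
\]

We state the move in a form that also serves Section~\ref{sec:cover}. Consider a finite set of \emph{sites}, each placed at a vertex, from which it inherits its cluster and its value of $\chi$. Two sites are \emph{close} if their vertices are equal or adjacent. Write $\alpha(v)=\eta\theta\chi(v)$. Call a random variable \emph{small} if it has mean zero and absolute value at most $3\eta/\ell$.

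\begin{lemma}\label{lem:push}
Let $p\ge0$ be a fixed function on the sites with sum at most $1$. Call $v$ heavy if $p(v)\ge\theta$, and light otherwise. Suppose that each heavy site has a fixed parent close to it, and that following parents always leads to a light site. Then heavy sites can send part of their mass to their parents, with no mass leaving its cluster, so that the result $\tilde p$ satisfies:
\begin{enumerate}\itemsep0pt
\item $p(v)\le\tilde p(v)\le2\theta$ if $v$ is light;
\item $\tilde p(v)=p(v)\bigl(1-\alpha(v)-\beta(v)\bigr)$, with $\beta(v)$ small, if $v$ is heavy.
\end{enumerate}
\end{lemma}

The errors $\beta$ caused by the cut-off cancel to first order, and cost only $O(q^2\eta^2/\ell^2)$ to second order. This is why the gain is quadratic in $r$.

\begin{lemma}\label{lem:taylor}
Let $\alpha=\alpha(v)$ for some site $v$, and let $\beta,\bar\beta$ be small. Then $1-\alpha-\bar\beta\ge1/2$ and
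\[
\E\bigl[(1-\alpha-\beta)^q(1-\alpha-\bar\beta)^{1-q}\bigr]\le1-\eta\theta/4 .
\]
\end{lemma}

These lemmas lead to a recursion for the $q$-th power of the norm, which we solve next.

\begin{lemma}\label{lem:decay}
For each power of two $K\le n^2$ there is an integer $t_K=O(K\log n+K^2\log^5n/r^2)$ with the following property. Let $n^2\ge\Phi_0\ge\Phi_1\ge\dots\ge0$. Suppose that, for all $t\ge1$,
\begin{equation}\label{eq:rec}
\Phi_t\le(1-\eta\theta/4)\,\Phi_{t-1}+n^4(4\theta)^q
\end{equation}
holds with the parameters $\theta,\eta$ of each of $1,2,4,\dots,K$. Then $\Phi_{t_K}\le K^{-q}$.
\end{lemma}

\begin{theorem}\label{thm:hit}
For every $1\le r\le n$ there is an $r$-local algorithm with hitting time $O(n\log n+n^2\log^5n/r^2)$ on every sequence of connected $n$-vertex graphs.
\end{theorem}

In the proof, mass that reaches the target is removed. Once every remaining probability is at most $1/(2n)$, at least half of the mass must have arrived. The details are in Appendix~\ref{app:hit}.

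\section{Bounds on cover times based on return probabilities}\label{sec:cover}

Assume now that $v$ always has degree at most $d(v)$, where without loss of generality $d(v)\le n$. Place $d(v)$ sites at each vertex $v$, so that there are $m=\sum_vd(v)\le n^2$ sites. The walker occupies one of the sites at its vertex, and in each round it may move to any close site.

To search for all vertices at once, the walker has to spread out from every possible starting site while preserving the uniform distribution on the sites.

\begin{lemma}\label{lem:spread}
For every power of two $K<m/8$ there is an $r$-local procedure $\mathrm{Spread}(K)$ that lasts $t_K$ rounds and has the following property on every sequence as above. Its transition matrix, from the initial site to the final site, is doubly stochastic and has all entries at most $1/K$.
\end{lemma}

For the proof we arrange the sites in a cycle along a spanning tree, and push every row of the matrix forwards by Lemma~\ref{lem:push}. This disturbs the column sums. We repair them by moving mass backwards, treating all rows alike. A step forwards followed by a step backwards is still a single legal move. Up to the cut-off errors, the push multiplies the heavy part of the potential by $(1-\alpha)^q$, and the repair multiplies it by at most $(1-\alpha)^{1-q}$. A factor $1-\alpha$ remains.

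\begin{theorem}\label{thm:cover}
For every $1\le r\le n$ and every choice of the bounds $d(v)$, there is an $r$-local algorithm with cover time $O(m\log^4n+m^2\log^7n/r^2)$ on every sequence of connected graphs that respects these bounds.
\end{theorem}

The algorithm calls $\mathrm{Spread}$ with the parameters $2,4,2,8,2,4,2,16,\dots$ in turn. The probability of being back at the same site after $j$ calls is then at most $1/j$. A second moment argument shows that $\Theta(m)$ calls from a uniform site visit any given vertex with probability $\Omega(1/\log n)$. See Appendix~\ref{app:cover}.

\section{Bounds on token dissemination}\label{sec:gossip}

Each of $k$ tokens is initially held by at least one vertex. In round $t$, a vertex may send over each incident edge of $G^{(t)}$ a copy of one token that it held at the start of the round. A central scheduler, who knows $G^{(t)}$ and the locations of the tokens, chooses the transmissions. As before, the sequence of graphs is fixed in advance.

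\begin{theorem}\label{thm:gossip}
For $k\le n$ there is a randomised scheduler that, on every sequence of connected $n$-vertex graphs, delivers all tokens to all vertices within $O(n\log^4n)$ rounds with probability $1-O(1/n)$.
\end{theorem}

The scheduler repeatedly doubles a random set of fully informed vertices. The adversary does not know this set, so in every round many disjoint paths lead from it to the vertices that are next in line. We shift independent random tokens along these paths. It then does not matter which copy arrives where, only how many arrive. The proof is in Appendix~\ref{app:gossip}.

\appendix

\section{Omitted proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:srw}]
Let $j=S_{t-1}$. Condition further on the walker's list up to reversal. This fixes a path on $4r$ vertices and its two halves, and leaves two equally likely orientations. Every vertex of the path gets the index $j-1$ in one orientation and $j+1$ in the other. Number the positions in each half $1,\dots,2r$, starting from the middle of the path.

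Suppose that $X_{t-1}$ has position at most $r$. Its $r$-view is then contained in the path, and all degrees equal $2$, so the view is the same in both orientations. The algorithm therefore chooses the same vertex $X_t$ of the path in both, and $h_t(X_t)$ is uniform on $\{j-1,j+1\}$.

Suppose instead that $X_{t-1}$ has position greater than $r$. In either orientation, every vertex within distance $r$ of $X_{t-1}$ lies in the same half as $X_{t-1}$, or in the adjoining half of the neighbouring list. These two halves form one block at time $t$. Hence $h_t(X_t)=h_t(X_{t-1})$ whatever the algorithm does, and this is again uniform on $\{j-1,j+1\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
Call $v$ \emph{alive} at time $t$ if $h_s(v)\ne S_s$ for all $s\le t$. A vertex that is alive at time $T$ has not been visited. Let $A$ be the number of such vertices.

The vertices alive at time $t-1$ lie outside the walker's block, so their new indices are determined by the other lists of round $t$. By Lemma~\ref{lem:srw}, given the past, these lists are independent of the uniform sign $S_t-S_{t-1}$. The probability of a joint trajectory of $S$ and the alive vertices is therefore $2^{-T}$ times its probability under the following Markov chain, run with $S$ fixed. In round $t$ the blocks are halved uniformly and independently, the alive vertices move with their halves, and those that arrive at $S_t$ are deleted. Every path $S$ has probability $2^{-T}$, so this chain is the conditional law of the alive vertices given $S$. From now on we work under this law.

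Let $g_t(j)$ be the probability that a simple random walk, started at $j$ at time $t$, differs from $S$ at all times in $[t,T]$. A single vertex performs a simple random walk until it is deleted. It thus survives until $T$ with probability $g_0(h_0(v))$, and $\E[A]=n\sigma(S)$.

We claim that two distinct vertices, alive at time $t$ with indices $i$ and $j$, both survive until $T$ with probability at most $g_t(i)g_t(j)$. This is clear for $t=T$. For $t<T$, let $\varepsilon,\varepsilon'$ be their next steps. By backward induction, the probability is at most
\[
\E\bigl[g_{t+1}(i+\varepsilon)\,g_{t+1}(j+\varepsilon')\bigr].
\]
If $i\ne j$, the steps are independent and this equals $g_t(i)g_t(j)$. If $i=j$, write $g_{t+1}(j\pm1)=a\pm b$, so that $a=g_t(j)$. Since $\E[\varepsilon\varepsilon']=-1/(4r-1)$, the expectation is $a^2-b^2/(4r-1)\le a^2$. This proves the claim.

The survival events therefore have non-positive covariances, so $\operatorname{Var}A\le\E[A]$. Chebyshev's inequality gives $\Pr[A=0]\le1/\E[A]$.
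\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We use a change of measure. Put $\varepsilon_t=S_t-S_{t-1}$ and $D_t=(Y_t-S_t)/2\in\Z_L$. Given $S$, the process $(D_t)_{t\le T}$ has the following law $P_S$. The start $D_0$ is uniform, and in step $t$ the process moves from $d$ to $d'=d-\varepsilon_t$ with probability $1/2$, and otherwise stays. Thus $\sigma(S)$ is the $P_S$-probability of avoiding $0$.

Let $\nu(d)=\frac2L\sin^2(\pi d/L)$. This is a probability distribution on $\Z_L$ that vanishes only at $0$. Define a second law $Q_S$ by drawing $D_0$ from $\nu$ and making the move from $d$ to $d'$ with probability $\nu(d')/(\nu(d)+\nu(d'))$. Under $Q_S$ the process avoids $0$ surely, so Jensen's inequality gives
\[
\ln(1/\sigma(S))\le\KL(Q_S\,\|\,P_S).
\]

Now average over $S$. By Lemma~\ref{lem:srw} the signs $\varepsilon_t$ are independent and uniform, and $\varepsilon_t$ is independent of $D_{t-1}$. The averaged process is a Markov chain in detailed balance with $\nu$, so every $D_t$ has law $\nu$.

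We apply the chain rule for relative entropy. The start contributes at most $\ln2$, because $\nu\le2/L$. A coin with success probability $a$ has relative entropy at most $(2a-1)^2$ with respect to a fair coin. Grouping the terms by the edges $\{d,d+1\}$, each step therefore contributes on average at most
\[
\frac12\sum_{d\in\Z_L}\frac{(\nu(d+1)-\nu(d))^2}{\nu(d+1)+\nu(d)}
\le\sum_{d\in\Z_L}\Bigl(\sqrt{\nu(d+1)}-\sqrt{\nu(d)}\Bigr)^2
=4\sin^2\frac{\pi}{2L}\le\frac{10}{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $n=4rL$ with $L\ge8$. Choose $s,z$ such that $h_0(s)$ and $h_0(z)$ have distance at least $L/2$ in $\Z_{2L}$.

Both $S_t$ and $h_t(z)$ are simple random walks. If $z$ is visited by time $T$, one of them has moved a distance of at least $L/4$ by then. By the maximal form of Hoeffding's inequality, this has probability at most $4\exp(-L^2/(32T))$. This proves the first statement.

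Next, consider the vertices $v$ for which $h_T(v)$ has distance less than $L/8$ from $h_0(s)$. This set is determined by the lists, and it has at most $4r(L/8+1)\le n/4$ elements. By Chebyshev's inequality it contains $X_T$ with probability at least $1-64T/L^2$. The law of $X_T$ given the lists depends only on $\calG$. Its expected distance from uniform is therefore at least $3/4-64T/L^2$, which proves the second statement.

By Lemmas~\ref{lem:survive} and~\ref{lem:entropy} and Markov's inequality, the probability of visiting all vertices by time $T$ is at most
\[
n^{-1/2}+\Pr\bigl[\sigma(S)<n^{-1/2}\bigr]\le n^{-1/2}+\frac{2+20T/L^2}{\ln n}.
\]
For $T\le L^2\ln n/100$ this is at most $1/2$, which proves the third statement.

For general $n$, let $L=\lfloor n/(4r+4)\rfloor\ge8$ and $n'=(4r+4)L$, so that $n-n'\le n/8$. Take the construction on $n'$ vertices for radius $r+1$. In every cycle, replace one fixed vertex by a fixed path on $n-n'+1$ vertices, joining the first vertex of the path to the neighbour with the smaller name. An $r$-view in the new cycle is determined by the corresponding $(r+1)$-view in the old one. Contracting the path therefore turns any jumping $r$-local algorithm into a jumping $(r+1)$-local algorithm on the old cycles. The first and third statements carry over. In the second, the set grows by at most $n/8$ vertices, and the bound becomes $5/8-64T/L^2$. Since $L=\Theta(n/r)$, the theorem follows.
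\end{proof}

\section{Omitted proofs from Section~\ref{sec:hit}}\label{app:hit}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
We use the exponential shifts of~\cite{MPX}. Let $R=12\ell\ln n\le r/3$. Each vertex $y$ draws an independent exponential variable with mean $4\ell$, and $E_y$ is the minimum of this variable and $R$. The \emph{centre} of $v$ is the vertex $y$ that maximises $E_y-\dist(y,v)$, with ties broken by name. Vertices with the same centre form a cluster.

The choice $y=v$ gives a non-negative value, so the centre is within distance $R$ of $v$. The cluster of $v$ thus lies within distance $2R$ of $v$, and it is determined by the ball of radius $3R$. This proves the first statement.

Ignore the truncation at $R$ for a moment; it has an effect with probability at most $n^{-2}$. Condition on $y$ being the centre of $v$, and on all the variables of the other vertices. As the exponential distribution is memoryless, $y$ wins by more than $2\ell$ with probability at least $e^{-1/2}$. In that case every vertex within distance $\ell$ of $v$ also has centre $y$. So the ball of radius $\ell$ around $v$ lies in one cluster with probability at least $e^{-1/2}-n^{-2}\ge1/2$.

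Let $\delta(v)\in[1,\infty]$ be the distance from $v$ to the nearest vertex of another cluster. Put
\[
\chi_0(v)=\min\{1,(\delta(v)-1)/\ell\},\qquad a(v)=\E[\chi_0(v)],\qquad \chi(v)=\frac{\chi_0(v)}{2a(v)} .
\]
We have shown that $1/2\le a(v)\le1$. Hence $\chi$ takes values in $[0,1]$ and has mean $1/2$, and it vanishes when $\delta(v)=1$. Both $\chi_0$ and $a$ change by at most $1/\ell$ along an edge $uv$, so
\[
|\chi(u)-\chi(v)|\le\frac{|\chi_0(u)-\chi_0(v)|}{2a(u)}+\frac{|a(u)-a(v)|}{2a(u)a(v)}\le\frac3\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
The parents define a forest whose roots are the light sites. For heavy $v$, let $f(v)$ be $\theta$ times the total mass of the subtree of $v$. Then
\[
f(v)=\theta p(v)+\sum_{u\text{ child of }v}f(u)\le\theta\le p(v).
\]
For every site, the sum of $f$ over its children is at most $\theta$.

Let each heavy $v$ send $\eta\chi(v)f(v)$ to its parent. This amount is at most $p(v)$, and it is zero if the parent lies in another cluster. A light site sends nothing and receives at most $\theta$, which gives the first statement. For heavy $v$, the second statement holds with
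\[
\beta(v)=\frac{\eta}{p(v)}\sum_{u\text{ child of }v}\bigl(\chi(v)-\chi(u)\bigr)f(u).
\]
Since $f$ is not random and $p(v)\ge\theta$, Lemma~\ref{lem:cluster} shows that $\beta(v)$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Put $u=\beta/(1-\alpha)$, $\bar u=\bar\beta/(1-\alpha)$ and $b=4\eta/\ell$. Since $\alpha\le1/8$, we have $|u|,|\bar u|\le b$. The choice of $\eta$ gives $10q^2b^2\le\eta\theta/4\le1/32$. Hence $qb\le1/17$, and the first statement follows.

Next, $\ln(1-u)\le-u$ and $-\ln(1-\bar u)\le\bar u+\bar u^2$. Therefore $(1-u)^q(1-\bar u)^{1-q}\le e^y$, where $y=-qu+(q-1)\bar u+qb^2$. As $|y|\le3qb\le1$,
\[
e^y\le1+y+y^2\le1-qu+(q-1)\bar u+10q^2b^2 .
\]
Multiplying by $1-\alpha$ yields
\[
(1-\alpha-\beta)^q(1-\alpha-\bar\beta)^{1-q}\le1-\alpha-q\beta+(q-1)\bar\beta+\eta\theta/4 .
\]
Now take expectations, using $\E[\alpha]=\eta\theta/2$ and $\E[\beta]=\E[\bar\beta]=0$.
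\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Consider the parameters of a power of two $J\le K$. If $\Phi_{t-1}\ge J^{-q}=(8\theta)^q$, the last term of~\eqref{eq:rec} is at most $n^42^{-q}\Phi_{t-1}\le n^{-6}\Phi_{t-1}$. Also $\eta\theta\ge\theta^2/(640q^2)\ge8n^{-6}$, because $J\le n^2$ and $n$ is large. Hence $\Phi_t\le(1-\eta\theta/8)\Phi_{t-1}$.

The sequence thus falls from at most $(J/2)^{-q}$ to at most $J^{-q}$ within
\[
\lceil 8q/(\eta\theta)\rceil=O(qJ+q^3J^2/\ell^2)
\]
rounds, and it stays below that value. Since $\Phi_0\le2^q$, we may sum these bounds over $J=1,2,4,\dots,K$. The claim follows from $q=O(\log n)$ and $\ell=\Omega(r/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Let $z$ be the target. The walker stays at $z$ once it arrives there. Put $p_t(v)=\Pr[X_t=v]$ for $v\ne z$, put $p_t(z)=0$, and let $\Phi_t=\sum_vp_t(v)^q$. We define the algorithm by induction on $t$. The function $p_{t-1}$ is determined by the start and the earlier graphs, so the walker knows it.

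In round $t$ the walker draws a fresh clustering of $G^{(t)}$ from Lemma~\ref{lem:cluster}. A \emph{plan} for a cluster $Q$ divides the mass $p_{t-1}(v)$ of each $v\in Q$ among $v$ and its neighbours in $Q$. In each cluster we take a plan whose outcome $p'$ minimises $\sum_{v\in Q\setminus\{z\}}p'(v)^q$, breaking ties lexicographically. A walker at $v\ne z$ moves to $w$ with probability proportional to the mass that the plan sends from $v$ to $w$. It needs only the plan of its own cluster, so the algorithm is $r$-local.

The clustering is independent of $X_{t-1}$, so $p_t(v)=\E[p'(v)]$ for $v\ne z$. By convexity,
\[
\Phi_t\le\E\Bigl[\sum_{v\ne z}p'(v)^q\Bigr].
\]
Replacing the optimal plans by any others can only increase the right-hand side. The plans that move nothing give $\Phi_t\le\Phi_{t-1}$.

Now fix $\theta$ and $\eta$, and apply Lemma~\ref{lem:push} to $p_{t-1}$, with the vertices as sites. The parent of a heavy vertex is the next vertex on a fixed shortest path to the light vertex $z$ in $G^{(t)}$. The lemma provides a plan for every cluster. Under these plans a light vertex contributes at most $(2\theta)^q$. By Lemma~\ref{lem:taylor} with $\bar\beta=0$, and since $(1-\alpha)^{1-q}\ge1$, a heavy vertex $v$ contributes at most $(1-\eta\theta/4)p_{t-1}(v)^q$ in expectation. Hence~\eqref{eq:rec} holds.

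Take the power of two $K\in[2n,4n)$. By Lemma~\ref{lem:decay}, $p_{t_K}(v)\le1/(2n)$ for all $v$. So after $t_K=O(n\log n+n^2\log^5n/r^2)$ rounds the walker is at $z$ with probability at least $1/2$. If it is not, it starts afresh from its current vertex. The expected number of attempts is at most $2$.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:cover}}\label{app:cover}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Count rounds from the start of the procedure. The walker remembers its initial site $x$. Let $M_t(x,i)$ be the probability that it is at site $i$ after $t$ rounds, and put $\Phi_t=\sum_{x,i}M_t(x,i)^q$. Then $M_0$ is the identity and $\Phi_0=m\le n^2$.

\emph{The procedure.} Suppose that $M=M_{t-1}$ is doubly stochastic and determined by the earlier graphs. In round $t$ the walker draws a fresh clustering. A \emph{plan} for a cluster now divides each mass $M(x,i)$, for $i$ in the cluster, among the sites of the cluster close to $i$. We require that every column of the outcome $M'$ has sum $1$. In each cluster we take a plan that minimises the sum of $M'(x,i)^q$ over all $x$ and all sites $i$ of the cluster, breaking ties lexicographically. A walker at $i$ with initial site $x$ moves in proportion to the division of $M(x,i)$.

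This rule is $r$-local, and $M_t=\E[M']$ is doubly stochastic. As in the proof of Theorem~\ref{thm:hit}, we have $\Phi_t\le\E\bigl[\sum_{x,i}M''(x,i)^q\bigr]$ for the outcome $M''$ of any choice of plans. In particular $\Phi_t\le\Phi_{t-1}$. We now construct plans that prove~\eqref{eq:rec} whenever $\theta>1/m$.

\emph{A cycle of sites.} The closed walk around a spanning tree of $G^{(t)}$ visits each vertex $v$ at least once and at most $d(v)$ times. By repeating visits, we can label the sites with $\Z_m$ so that $i$ and $i+1$ are always close. We fix this labelling independently of the clustering.

\emph{The push.} Every row of $M$ has sum $1$, so it has an entry below $\theta$. Apply Lemma~\ref{lem:push} to each row, with $i+1$ as the parent of a heavy site $i$, and call the result $\widetilde M$. Let $F(i)\in[0,1]$ be the total mass sent from $i$ to $i+1$. Column $i$ of $\widetilde M$ has sum
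\[
\rho(i)=1-F(i)+F(i-1).
\]
Heavy entries satisfy $\widetilde M(x,i)=M(x,i)(1-\alpha(i)-\beta_x(i))$, and light entries do not decrease. Hence
\begin{equation}\label{eq:rho}
\rho(i)\ge1-\alpha(i)-\bar\beta(i)\ge\frac12,\qquad\text{where }\ \bar\beta(i)=\sum_{x\colon M(x,i)\ge\theta}M(x,i)\beta_x(i).
\end{equation}
Here $\bar\beta(i)$ is small because column $i$ of $M$ has sum $1$. The second inequality is from Lemma~\ref{lem:taylor}.

\emph{The repair.} Simultaneously for all $i$, move a fraction $F(i-1)/\rho(i)\le1$ of every entry in column $i$ of $\widetilde M$ to site $i-1$. The result is
\[
M''(x,i)=(1-F(i))\,\frac{\widetilde M(x,i)}{\rho(i)}+F(i)\,\frac{\widetilde M(x,i+1)}{\rho(i+1)},
\]
and each of its columns has sum $1$. The push and the repair together displace any mass by $-1$, $0$ or $+1$ along the cycle. No mass changes cluster, since $F(i)=0$ when $i$ and $i+1$ lie in different clusters. So $M''$ is the outcome of valid plans.

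\emph{The potential.} By convexity, and since $1-F(i)+F(i-1)=\rho(i)$,
\[
\sum_{x,i}M''(x,i)^q\le\sum_{x,i}\widetilde M(x,i)^q\rho(i)^{1-q}.
\]
By~\eqref{eq:rho}, each light entry contributes at most $(4\theta)^q$ to the right-hand side, and there are at most $m^2\le n^4$ of them. By~\eqref{eq:rho} and Lemma~\ref{lem:taylor}, each heavy entry contributes at most $(1-\eta\theta/4)M(x,i)^q$ in expectation. This proves~\eqref{eq:rec}.

For $K<m/8$, all of $1,2,4,\dots,K$ have $\theta>1/m$. Lemma~\ref{lem:decay} gives $\Phi_{t_K}\le K^{-q}$, so every entry of $M_{t_K}$ is at most $1/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $N$ be the power of two in $[m/16,m/8)$. For $1\le a<N$, let $K_a\le N$ be twice the largest power of two that divides $a$. A \emph{sweep} starts at a site $W_1$, and obtains $W_{a+1}$ from $W_a$ by a fresh call of $\mathrm{Spread}(K_a)$, for $a=1,\dots,N-1$. Each $K\in\{2,4,8,\dots,N\}$ is used $N/K$ times, so a sweep lasts
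\[
\sum_K\frac NK\,t_K=O\bigl(m\log^2n+m^2\log^5n/r^2\bigr)
\]
rounds.

For a fixed sequence of graphs, $W_1,\dots,W_N$ is a time-inhomogeneous Markov chain with doubly stochastic transition matrices. Let $a<b$. One of $a,\dots,b-1$ is divisible by $2^{\lfloor\log_2(b-a)\rfloor}$, so one of the calls between $W_a$ and $W_b$ has a parameter greater than $b-a$. Multiplying on either side by a doubly stochastic matrix does not increase the largest entry. Therefore
\[
\Pr[W_b=i\mid W_a=i]\le\frac1{b-a}\qquad\text{for every site }i .
\]
Suppose that $W_1$ is uniform, so that every $W_a$ is uniform. Let $Z$ be the number of indices $a$ with $W_a=i$. Then $\E[Z]=N/m\ge1/16$ and $\E[Z^2]\le(3+2\ln N)\E[Z]$. Consequently
\[
\Pr[Z>0]\ge\frac{\E[Z]^2}{\E[Z^2]}=\Omega(1/\log n).
\]

The algorithm works in phases of fixed length. In each phase it picks a uniformly random site, and makes one attempt to reach the vertex of that site, as in the proof of Theorem~\ref{thm:hit}. If the attempt succeeds, the chosen site is $W_1$. Otherwise $W_1$ is any site at the walker's vertex. The phase ends with a sweep.

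Whatever happened in earlier phases, $W_1$ equals each site with probability at least $1/(2m)$. So each phase visits any given vertex with conditional probability $\Omega(1/\log n)$. By a union bound, $O(\log^2n)$ consecutive phases visit all vertices with probability at least $1/2$, and the expected number of phases is $O(\log^2n)$. Since $m\ge n$, each phase lasts $O(m\log^2n+m^2\log^5n/r^2)$ rounds, which proves the theorem.
\end{proof}

\section{Omitted proof from Section~\ref{sec:gossip}}\label{app:gossip}

\begin{proof}[Proof of Theorem~\ref{thm:gossip}]
Each vertex keeps a buffer of \emph{items}, which are copies of tokens. A \emph{shift} along a directed path takes one round. The first vertex creates an item from a token that it holds, and sends it. Each inner vertex forwards an item from its buffer, if one is available, and then stores any item that it receives. The last vertex \emph{consumes} any item that it receives.

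Shifts along paths with no common directed edge can be made in the same round. A vertex with $a$ buffered items that is an inner vertex of $c$ of the paths forwards $\min\{a,c\}$ items, and ends the round with at most $\max\{a,c\}$. So if the buffers start empty and at most $h$ paths are used per round, then at all times
\begin{equation}\label{eq:buffer}
\#\text{created}\le\#\text{consumed}+nh .
\end{equation}

Order the vertices uniformly at random, and let $U_i$ consist of the first $\min\{2^i,n\}$ of them. We deliver all tokens to $U_0,U_1,U_2,\dots$ in turn.

\emph{The first vertex.} Suppose that the vertex of $U_0$ lacks $k'\ge1$ tokens. Empty the buffers. For each missing token make $\lceil2n/k'\rceil$ shifts, one per round, from a holder of that token to this vertex, each creating a copy of that token. This takes at most $3n$ rounds. By~\eqref{eq:buffer} at most $n$ items remain unconsumed, so at most $k'/2$ tokens are still missing. Repeating this, the vertex receives all tokens within $O(n\log n)$ rounds.

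\emph{Disjoint paths.} For each round $t$, fix a spanning tree of $G^{(t)}$ and a closed walk that traverses each tree edge once in each direction. Mark one visit to each vertex, which gives a cyclic order on $V$. All these choices depend on $G^{(t)}$ alone.

Let $b=\lceil5\log_2n\rceil$. Given $U_{i+1}$, the set $U_i$ is a uniformly random subset of at least half its size, so it misses any $b$ given elements with probability at most $n^{-5}$. By a union bound, with probability $1-O(1/n)$ the following holds for all $i$ and all $t\le n^2$. In the cyclic order of round $t$, each vertex of $U_i$ is followed by fewer than $b$ vertices of $U_{i+1}\setminus U_i$ before the next vertex of $U_i$. Call these vertices its \emph{clients}, and assume that this event holds.

If each vertex of $U_i$ picks at most one client, then the tree paths to the chosen clients have no common directed edge. Indeed, their directed edges belong to disjoint segments of the closed walk.

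\emph{Doubling.} Suppose that the vertices of $U_i$ hold all tokens. Call a vertex of $U_{i+1}\setminus U_i$ \emph{waiting} until it has consumed $B=\lceil4n\ln n\rceil$ items. In each round, every vertex of $U_i$ that has a waiting client picks one and makes a shift to it. The item that it creates is an independent, uniformly random token.

Suppose that $h$ vertices are waiting, and empty the buffers. While more than $h/2$ are waiting, each round uses between $h/(2b)$ and $h$ paths, and creates as many items. At most $hB$ items are consumed. By~\eqref{eq:buffer}, the number of waiting vertices is therefore halved within $2b(B+n)=O(n\log^2n)$ rounds. There are $O(\log n)$ halvings for each of $O(\log n)$ values of $i$. The total is $O(n\log^4n)$ rounds, which is below $n^2$.

During the doubling, the routes of the items do not depend on which tokens they carry. Each vertex outside $U_0$ thus consumes $B$ independent uniformly random tokens. The probability that some vertex misses some token is at most $nk(1-1/k)^B\le n^{-2}$.
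\end{proof}

\end{document}
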